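# The Bramson shift when the non-linearity varies in time near the transition between pulled and pushed fronts

Claude

*Autonomous unpublished manuscript*

**Abstract.** Derrida computed, in a soluble model, the cross-over of the front position at the transition between pulled and pushed fronts. We consider any smooth monostable equation at this transition and perturb its non-linearity by a time-dependent term of size $O(t^{-\beta})$, which need not vary slowly. For $\beta>1/3$ we prove that the front is located at $2t+\log Y(t)+B+o(1)$, where $Y$ solves a linear Abel–Volterra equation. The exponent $1/3$ is optimal. Derrida's function is the case of a constant perturbation. Other cases give the cross-over function of a ramp, and logarithmic shifts whose coefficient takes any value above $-3/2$.

**Keywords:** Fisher–KPP equation, Bramson shift, pushmi-pullyu fronts, non-autonomous equations

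## 1 Introduction

The solution of a monostable equation
$$u_t=u_{xx}+f(u),\qquad f(0)=f(1)=0,\quad f'(0)=1,\quad f>0\text{ on }(0,1),\tag{1}$$
started from a step, develops into a front at some position $\mu_t$. For pulled fronts, such as those of the Fisher–KPP equation, $\mu_t=2t-\frac32\log t+O(1)$ [1]. Pushed fronts move at a speed larger than 2, with no logarithmic term. At the transition between the two, the wave of speed 2 decays as $e^{-z}$ rather than $ze^{-z}$, and the shift is $-\frac12\log t$ [2,3]. The standard example [4] is
$$f_a(u)=u(1-u)(1+2au),\tag{2}$$
with a transition at $a=1$.

Derrida [5] studied the neighbourhood of the transition in the free boundary model of [6]. By matching singularities in an exact relation, he found that at distance $\epsilon$ from the transition, and for $t=O(\epsilon^{-2})$,
$$\mu_t=2t-\tfrac12\log t+\Psi_1(\epsilon\sqrt t)+\text{const}+o(1),\qquad \Psi_1(z)=\log\Big[1+2ze^{z^2}\!\int_{-\infty}^ze^{-v^2}dv\Big].\tag{3}$$
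He asked whether (3) is universal.

The closest rigorous results keep the non-linearity fixed. Giletti [2] and An, Henderson and Ryzhik [3] treat the transition point itself. Avery, Holzer and Scheel [7] describe the travelling waves near it. Berestycki, Penington and Tough [8] obtain $\mu_t$ up to $o(1)$ in the free boundary model, for each fixed value of its parameter.

Here we show that (3) is one case of a law that holds for general non-linearities and general time dependence. Let $f\in C^2[0,1]$ be as in (1), with $f'(1)<0$. We assume that $f$ is at the transition: there is a decreasing $U$ with
$$U''+2U'+f(U)=0,\qquad U(-\infty)=1,\qquad U(z)\sim Ae^{-z}\quad(z\to+\infty),\quad A>0.$$
We study
$$u_t=u_{xx}+f(u)+g(t,u),\qquad g(t,0)=g_u(t,0)=g(t,1)=0.\tag{4}$$
The initial condition $u_0$ takes values in $[0,1]$, vanishes for large $x$, and has $\liminf_{x\to-\infty}u_0>0$. We assume that $t\mapsto g(t,\cdot)\in C^2[0,1]$ and a real function $\epsilon(t)$ are continuous and satisfy
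$$\|g(t,\cdot)\|_{C^2}\le \frac{K}{(1+t)^{\beta}},\qquad \Big|\epsilon(t)-\frac1{A^{2}}\int_{\mathbb R} g(t,U)\,|U'|\,e^{2z}dz\Big|\le \frac{K}{(1+t)^{2\beta}}.\tag{5}$$
One can always take $\epsilon$ equal to the integral term. No bound on time derivatives is required, so the equation may cross the transition arbitrarily often and arbitrarily fast.

Let $Y$ be the solution, with $\sqrt t\,Y$ locally bounded on $[0,\infty)$, of
$$Y(t)=\frac1{\sqrt{\pi t}}+\int_0^t\frac{\epsilon(s)Y(s)}{\sqrt{\pi(t-s)}}\,ds.\tag{6}$$
It is positive (Appendix A).

**Theorem.**

*(i) If $\beta>1/3$, there is a constant $B$ such that*
$$\sup_x\big|u(x,t)-U\big(x-2t-\log Y(t)-B\big)\big|\to0\qquad(t\to\infty).\tag{7}$$

*(ii) Fix $f,u_0,K$ and $\beta>1/3$, and let $B_0$ be the value of $B$ for $g=\epsilon=0$. Let $(g_n,\epsilon_n)$ satisfy (5) and tend to $0$ uniformly on bounded time intervals. Then for every sequence $t_n\to\infty$,*
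$$\sup_x\big|u_n(x,t_n)-U\big(x-2t_n-\log Y_n(t_n)-B_0\big)\big|\to0 .$$

*(iii) Statement (i) is false for $\beta=1/3$, already in the family (2).*

For constant $\epsilon$, part (ii) proves (3) for general $f$. It also extends the range from $t=O(\epsilon^{-2})$ to $1\ll t\le|\epsilon|^{-3+c}$, for any $c>0$.

Part (i) gives shifts of a new kind. If $\epsilon(t)=kt^{-\nu}$ for $t\ge1$, then up to a constant and $o(1)$,
$$\mu_t-2t=\begin{cases}-\frac12\log t,&\nu>\frac12,\\[2pt] p\log t,\quad\text{where }p>-1\text{ solves }\dfrac{\Gamma(p+1)}{\Gamma(p+\frac12)}=k,&\nu=\frac12,\\[2pt] (\nu-\frac32)\log t,&\frac13<\nu<\frac12,\ k<0,\\[2pt] \dfrac{k^2\,t^{1-2\nu}}{1-2\nu}-\dfrac\nu2\log t,&\frac13<\nu<\frac12,\ k>0.\end{cases}\tag{8}$$

In section 2 we build sub- and supersolutions from a heat equation with a Robin condition. Section 3 proves (i) and (ii), section 4 gives the explicit cross-overs, and section 5 proves (iii). The linear estimates are in the appendices.

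Three ideas are borrowed. Describing the leading edge by a half-line heat equation, with a Dirichlet condition for pulled fronts and a Neumann condition at the transition, comes from [9,2,3]. Restarting the comparison at a large time comes from [10]. The additive correction behind the front comes from [11].

## 2 Barriers built from a Robin problem

Lowering $\beta$ if necessary, fix
$$\tfrac13<\alpha<\gamma<\beta<\tfrac12,\qquad 0<4\delta<3\alpha-1,\qquad \eta=\eta(t)=t^{-\alpha},\qquad L=t\eta .$$
Note that $1/t\le\eta^2$ for $t\ge1$. **All constants and thresholds are uniform over the pairs $(g,\epsilon)$ satisfying (5).** We write $X\lesssim X'$ for $|X|\le C(\log t)^CX'$, and $z_\pm=\max(\pm z,0)$. We fix a smooth nonincreasing $\zeta$, equal to 1 on $(-\infty,1]$ and to 0 on $[2,\infty)$.

### The linear problem

Let $G(z,t;z',T)$ be the Green function of
$$W_t=W_{zz}\quad(z>0),\qquad W_z(0,t)+\epsilon(t)W(0,t)=0.\tag{9}$$
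Put $W_*(z,t)=G(z,t;0,0)$ and $H_*=\log W_*$. Then $W_*(0,t)=Y(t)$, and
$$\pi_{t,T}(dz)=G(0,t;z,T)\,W_*(z,T)\,dz\,/\,Y(t)$$
is a probability measure. The solution $W$ of (9) with $W(\cdot,T)=e^{r}W_*(\cdot,T)$ satisfies
$$W(0,t)=Y(t)\int e^r\,d\pi_{t,T}.\tag{10}$$
Let $Z(t)=2\sup_{s\le t}s|\epsilon(s)|$ and $J_T=\int_T^\infty Z(s)s^{-2}ds\le CT^{-\beta}$.

**Lemma 1** (Appendix A). *Let $t>T\ge1$.*

*(a) For $\lambda\ge0$, $\ \big|\log\int\cosh(\lambda z/T)\,d\pi_{t,T}-\lambda^2(1/T-1/t)\big|\le\lambda J_T$.*

*(b) For $t\ge2T$, $\ \pi_{t,T}([0,l])\le C\,l\,T^{-\beta}$.*

*(c) If $r$ is Lipschitz, $\int e^rd\pi_{t,T}$ has a finite positive limit as $t\to\infty$.*

*(d) Suppose that $T$ is large, $r$ is smooth, and*
$$|r(0)|\le M,\qquad |r^{(j)}|\le MT^{-j\alpha}\quad(1\le j\le5).\tag{11}$$
*Then, with $\hat\eta=\eta+z/t$ and $C=C(M)$, the function $H=\log W$ satisfies*
$$\Big|H_z+\frac z{2t}\Big|\le C\eta,\qquad|\partial_z^jH|\le C\hat\eta\Big(\hat\eta+\frac1z\Big)^{j-1}\ (j=2,3),\qquad|H(0,t)|\le Ct\eta^2 .$$
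*For $H_*$ these bounds also hold with $\gamma$ in place of $\alpha$.*

### The equation for the phase

Define
$$b=1+\frac{U''}{U'},\qquad m=\frac{U'^2e^{2z}}{A^2},\qquad q(z,t)=\frac{g(t,U)}{|U'|},\qquad \mathcal L=\partial_z^2+2b\,\partial_z=\frac1m\partial_z(m\,\partial_z),$$
and write $\langle F\rangle=\int_{\mathbb R}Fm\,dz$. We have $(e^zU)''=e^z(U-f(U))$, $b'=1-f'(U)-b^2$ and $|U'|\asymp U(1-U)$. Therefore
$$|b|+|b'|+|m-1|\le Ce^{-z_+},\qquad|q|+|q_z|\le Ct^{-\beta}e^{-z_+},\qquad b(-\infty)=\sqrt{1-f'(1)}>1 .$$
In particular $m$ decays exponentially at $-\infty$. Hypothesis (5) gives $\epsilon-\langle q\rangle=O(\eta^2)$.

Translating $U$ translates $m$ and leaves $\langle q\rangle$ unchanged. We choose the translate for which
$$\int_{\mathbb R}(m-\mathbf 1_{z>0})\,dz=0.\tag{12}$$

Extend $f+g$ linearly to $u>1$. Fix $z_1>0$ so large that, on $(-\infty,-z_1]$, $b\ge1$ and $f'(U)\le f'(1)/2$. Put $\zeta_1(\xi)=\zeta(\xi+z_1+2)$.

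Let $y=x-2t$ and $\xi=y-\theta(y,t)$. Substitution shows that $\tilde u=U(\xi)$ satisfies
$$\tilde u_t-\tilde u_{xx}-f(\tilde u)-g(t,\tilde u)=|U'(\xi)|\,\mathcal N[\theta],\tag{13}$$
$$\mathcal N[\theta]=\theta_t-\theta_{yy}-\theta_y^2-b(\xi)(2\theta_y-\theta_y^2)-q(\xi,t).$$

We use a coordinate $z$ that equals $\xi$ near the front and $y$ far ahead of it. Suppose that $\psi_z\lesssim\eta$ and $\psi\lesssim t\eta^2$ for $z\le2L$. For large $t$ define $\theta=\theta[\psi]$ by
$$y=z+\sigma(z,t),\qquad \sigma=\zeta(z/L)\,\psi(z,t),\qquad\theta(y,t)=\psi(z,t).\tag{14}$$
This is possible because $\sigma_z\lesssim\eta$. In this coordinate $\mathcal N$ will be close to
$$\mathcal P[\psi]=\psi_t-\mathcal L\psi-\psi_z^2-q(z,t).$$

The next lemma allows us to dispense with slow variation in time.

**Lemma 2** (Appendix B). *Let $T$ be large and $F_0$ continuous, with $|F_0|+|\partial_zF_0|\le M\eta e^{-z_+/2}$ and $\langle F_0(\cdot,t)\rangle=0$ for $t\ge T$. The solution of $D_t=\mathcal LD+F_0$, $D(\cdot,T)=0$, satisfies for $z\le2/\eta$*
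$$|D|\le C\eta(1+z_-),\qquad|D_z|+|D_{zz}|+|D_t|\le C\eta\,\frac{1+z_-}{1+z_+}.$$

**Proposition 3.** *Let $H$ be as in Lemma 1(d), with $T$ large depending on $M$. There are functions $\psi^\pm$ on $\mathbb R\times[T,\infty)$ with*
$$|\psi^\pm(z,t)-H(z_+,t)|\le T^{-\delta}\tag{15}$$
*such that, with $\xi^\pm=y-\theta[\psi^\pm]$, the functions*
$$u^\pm=U(\xi^\pm)\pm t^{-2}\zeta_1(\xi^\pm)$$
*are respectively a supersolution and a subsolution of (4). Moreover,*
$$\sup_{t\ge T}\,\sup_x|u^\pm(x,t)-U(x-2t-H(0,t))|\to0\qquad(T\to\infty).\tag{16}$$

*Proof.* Fix a smooth nondecreasing $\varrho$ with $\varrho=1$ for $z\le0$ and $\varrho=z$ for $z\ge2$. Put $v=1/\varrho$ and $\tilde H(z,t)=H(\varrho(z),t)$.

**1. The role of the Robin condition.** Let $F=\mathcal P[\tilde H]$. Since $H_t=H_{zz}+H_z^2$, we have $F=-2bH_z-q$ for $z\ge2$. Lemma 1(d) then gives $|F|+|F_z|\le C\eta e^{-z_+/2}$ on $\mathbb R$. Set
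$$Q(t)=\int_{\mathbb R}(m\tilde H-\mathbf 1_{z>0}H)\,dz .$$
By (12) we may subtract $H(0,t)$ from both $H$ and $\tilde H$ in this integral, so $|Q|\le C\eta$.

Integrate $mF$ over $(-\infty,R)$, subtract the identity
$$0=\frac d{dt}\int_0^RH\,dz-H_z(R,t)+H_z(0,t)-\int_0^RH_z^2\,dz,$$
and let $R\to\infty$. Since $H_z(0,t)=-\epsilon$,
$$\langle F\rangle=Q'+\epsilon-\langle q\rangle-\int(m\tilde H_z^2-\mathbf 1_{z>0}H_z^2)\,dz=Q'+O(\eta^2).\tag{17}$$
In particular $|Q'|\le C\eta$.

**2. Removing the residual of order $\eta$.** Fix $\phi\in C_c^\infty(-1,1)$ with $\langle\phi\rangle=1$. Apply Lemma 2 to
$$F_0=F-\langle F\rangle\phi+Q\mathcal L\phi,$$
and set
$$\omega=\zeta(\eta z)\,\zeta(-z/\log^2t),\qquad E=Q\phi+\omega D,\qquad\psi_0=\tilde H-E .$$
Then $E\lesssim\eta$ and $E_z,E_{zz},E_t\lesssim\eta v$. Also
$$\mathcal P[\psi_0]=(\langle F\rangle-Q')\phi+(1-\omega)F_0-D(\omega_t-\mathcal L\omega)+2\omega_zD_z+(2\tilde H_z-E_z)E_z .$$
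For $z\ge-\log^2t$ the three middle terms are $O(\eta^3)$. With (17) we get
$$\mathcal P[\psi_0]\lesssim\eta^2v+\eta^3\qquad(z\ge-\log^2t).$$

**3. Giving the residual a sign.** Define $h$ by $h(0)=0$ and $h'=-m^{-1}\int_{-\infty}^zmv$. Then $-\mathcal Lh=v$, $|h'|\le C\log(2+z_+)$ and $|h''|\le Cv$. Put
$$\chi=t^\delta\eta^2\omega h+\int_T^ts^{2\delta-3\alpha}ds,\qquad\psi^\pm=\psi_0\pm\chi .$$
The first term of $\chi$ is $\lesssim t^\delta\eta$. The second is $O(T^{-2\delta})$; this is where $\alpha>1/3$ is needed. So (15) holds.

We have $\chi_z\lesssim t^\delta\eta^2$, with $\chi_z=0$ for $z\ge2/\eta$. For $z\ge-\log^2t$,
$$\chi_t-\mathcal L\chi-t^\delta\eta^2v-t^{2\delta}\eta^3\lesssim t^\delta\eta^3 .$$
Consequently, for large $T$,
$$\pm\mathcal P[\psi^\pm]\ge\tfrac12t^\delta(\eta^2v+\eta^3)\qquad(z\ge-\log^2t).\tag{18}$$

**4. Return to the original variables.** Write $\psi=\psi^\pm$. For $z\le2L$ the preceding bounds give
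$$\psi\lesssim t\eta^2,\qquad\psi_z,\ \sigma_z\lesssim\eta,\qquad\psi_t,\ \psi_{zz},\ \sigma_t,\ \sigma_{zz}\lesssim\eta v+\eta^2 .$$
From (14),
$$\theta_y=\frac{\psi_z}{1+\sigma_z},\qquad\theta_t=\psi_t-\theta_y\sigma_t,\qquad\theta_{yy}=\frac{\psi_{zz}-\theta_y\sigma_{zz}}{(1+\sigma_z)^2}.$$
For $z\le L$ we have $\xi=z$. For $z\ge L$ we have $\psi\le C\eta z$, hence $\xi\ge z/2$, and every term containing $b$ or $q$ is $O(z^2e^{-z/2})$. For $z\ge2L$ we have $\sigma=0$. It follows that
$$\mathcal N[\theta]-\mathcal P[\psi]\lesssim\eta^2v+\eta^3\quad\text{on }\mathbb R .$$
Thus (18) holds for $\mathcal N$, with $\frac14$ in place of $\frac12$. For $z\le-\log^2t$, $\mathcal N$ is bounded, so the right side of (13) is $o(t^{-2})$.

Now add $\pm t^{-2}\zeta_1(\xi)$. On $\xi\le-z_1-1$ we have $\partial_u(f+g)\le-c<0$, so this term contributes at least $ct^{-2}/2$ with the required sign. On $-z_1-1\le\xi\le-z_1$ it contributes $O(t^{-2})$, which the margin in (18) absorbs. This proves the differential inequalities.

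Finally, for $|z|\le\log t$ we have $y-H(0,t)=\xi+o(1)$. For $|z|\ge\log t$, both $\xi$ and $y-H(0,t)$ have the sign of $z$ and modulus at least $\frac12\log t$. This gives (16). ∎

## 3 The position of the front

Let $\theta_*=\theta[H_*(z_+,t)]$ and $\xi_*=y-\theta_*$. By Lemma 1(d), $|\partial_y\theta_*|\le C(\eta+z_+/t)$. Hence, if $\psi=H_*(z_+,t)+d$ with $d$ bounded on $z\le2L$, then at the point $y$ given by (14),
$$\theta[\psi](y,t)-\theta_*(y,t)=(1+O(\eta))\,d(z,t).\tag{19}$$

**1. The position up to $O(1)$.** Apply Proposition 3 with $r=0$ at a large fixed time $T_0$.

The solution of $\dot w=f(w)+g(t,w)$ with $w(0)\in(0,1]$ tends to 1 exponentially fast. So we can choose $T_0$ such that $u(x,T_0)\ge1-T_0^{-2}$ for all sufficiently negative $x$. At time $T_0$ we also have $u^-\le1-T_0^{-2}$ everywhere, and $u^+\ge1$ far to the left.

For $x\ge0$, the logarithms of $u$ and of $u^\pm$ at time $T_0$ all equal $-x^2/4T_0+O(1+x)$. For $u$ this follows from $|f+g|\le Cu$, and for $u^\pm$ from Lemma 1(d). Hence, for a large constant $X$,
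$$u^-(x+X,t)\le u(x,t)\le u^+(x-X,t)$$
at $t=T_0$, and by comparison for all $t\ge T_0$.

By (19), the phases of these translated barriers differ from $\xi_*$ by $O(1+y_+/t)$. Where $\xi_*\ge-\sqrt{\log t}$, the terms $t^{-2}\zeta_1$ can be absorbed by a further unit shift of the phase. So for large $t$,
$$U(\xi_*+\Theta)-t^{-2}I\le u\le U(\xi_*-\Theta)+t^{-2}I,\tag{20}$$
where $\Theta=C_1(1+y_+/t)$ and $I$ is the indicator of $\{\xi_*\le-\sqrt{\log t}\}$.

**2. The leading edge at a large time $T$.** The function $w(y,t)=A^{-1}e^yu(2t+y,t)$ solves $w_t=w_{yy}+O(u)\,w$. For $z\in[T^\gamma,T^{1-\gamma}]$, consider the cylinder
$$|y-z-H_*(z,T)|\le T^\gamma/4,\qquad T-T^{2\gamma}\le t\le T .$$
At these times, Lemma 1(d) gives $\partial_zH_*=O(T^{-\gamma})$ and $\partial_tH_*=O(T^{-2\gamma})$ on $[T^\gamma/2,2T^{1-\gamma}]$. So on the cylinder $\theta_*=H_*(z,T)+O(1)$ and $\xi_*\ge T^\gamma/2$.

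By (20), $w\asymp e^{H_*(z,T)}$ and $u\le Ce^{-T^\gamma/2}$ there. The interior gradient estimate gives $|\partial_y\log w|\le CT^{-\gamma}$ on the cylinder of half the size. In particular
$$d_0(z)=\log w\big(z+H_*(z,T),T\big)-H_*(z,T)$$
satisfies $|d_0|\le C$ and $|d_0'|\le CT^{-\gamma}$ on $[T^\gamma,T^{1-\gamma}]$.

**3. Restarting at time $T$.** Fix $C_2\ge4C_1+\sup|d_0|+1$, independent of $T$ and of $(g,\epsilon)$. Define
$$r_0^\pm(z)=\begin{cases}d_0(z)\pm1/\log T,&2T^\gamma\le z\le T^{1-\gamma}/2,\\ \pm C_2(1+z_+/T),&\text{otherwise}.\end{cases}$$
Let $r^\pm$ be the convolution of $r_0^\pm$ with a smooth even nonnegative mollifier of radius $T^\alpha$. These functions satisfy (11) with $M$ independent of $T$. Let $u^+$ be the supersolution built from $r^+$, and $u^-$ the subsolution built from $r^-$.

We claim that $u^-\le u\le u^+$ at time $T$. Let $y$ correspond to $z$ under (14).

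* Suppose $z\in[T^\gamma,T^{1-\gamma}]$. Then $u^\pm=U(z)$, so $\log(A^{-1}e^yu^\pm)=\psi^\pm+O(e^{-z})$. By step 2, $\log w(y,T)=H_*(z,T)+d_0(z)+O(T^{-\gamma})$. Also $\pm(r^\pm-d_0)\ge1/\log T-CT^{\alpha-\gamma}$. With (15), the claim follows.
* For other $z$, (15) and (19) give $\pm(\theta[\psi^\pm]-\theta_*)\ge\frac12C_2(1+z_+/T)\ge\Theta$. Where $I=1$, $\xi^\pm-\xi_*$ is bounded, so $\zeta_1(\xi^\pm)=1$. The claim follows from (20).

Thus $u^-\le u\le u^+$ for all $t\ge T$. By (10) and (16), these barriers are close to waves located at $2t+\log Y(t)+B_T^\pm(t)$, where
$$B_T^\pm(t)=\log\int e^{r^\pm}d\pi_{t,T}.$$

**4. The two barriers approach each other.** We have $r^+-r^-=2/\log T$ on $[3T^\gamma,T^{1-\gamma}/3]$, and $|r^\pm|\le C(1+z/T)$ on $[0,\infty)$. For $t\ge2T$, Lemma 1(b), and Lemma 1(a) with $\lambda=T^\beta$, give
$$\pi_{t,T}([0,3T^\gamma])\le CT^{\gamma-\beta},\qquad\int\exp(z/T^{1-\beta})\,d\pi_{t,T}\le C .$$
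Since $\gamma<\beta$, it follows that $B_T^+(t)-B_T^-(t)\to0$ as $T\to\infty$, uniformly in $t\ge2T$. Therefore
$$\sup_{t\ge2T}\,\sup_x\big|u(x,t)-U\big(x-2t-\log Y(t)-B_T^+(t)\big)\big|\le e_T,\tag{21}$$
where $e_T\to0$ and $e_T$ does not depend on $(g,\epsilon)$.

*Proof of (i).* By Lemma 1(c), $B_T^+(t)$ has a limit $B_T$ as $t\to\infty$. By (21),
$$\sup|U(\cdot-B_T)-U(\cdot-B_{T'})|\le e_T+e_{T'}.$$
So $B_T$ converges to some $B$, and (7) follows. ∎

*Proof of (ii).* Fix a large $T$. By Gronwall's inequality and (A.1), $u_n(\cdot,T)$ and $H_{*,n}(\cdot,T)$ converge locally uniformly to their values for $g=\epsilon=0$. Hence $r_n^+$ converges uniformly to the function $r^+$ of that unperturbed problem.

By dominated convergence, $J_{T,n}\to0$. Lemma 1(a) then shows that the measures $\pi^{(n)}_{t_n,T}$ converge weakly, with bounded exponential moments, to the law of the modulus of a centred Gaussian of variance $2T$. The unperturbed measures have the same limit. So $B^+_{T,n}(t_n)$ tends to the unperturbed $B_T$. Now use (21) and let $T\to\infty$. ∎

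## 4 Explicit cross-overs and shifts

Let $\mu_t$ be the largest $x$ with $u(x,t)=U(0)$. Take a family $f_a$, jointly smooth in $(a,u)$, with $f_a(0)=f_a(1)=0$, $f_a'(0)=1$ and $f_{a_c}=f$. If $a(t)$ is continuous and $|a(t)-a_c|\le C(1+t)^{-\beta}$, then (5) holds for $g=f_{a(t)}-f$ with
$$\epsilon(t)=\kappa\,(a(t)-a_c),\qquad\kappa=\frac1{A^2}\int\partial_af_a(U)\big|_{a_c}\,|U'|\,e^{2z}dz .$$
We assume $\kappa\ne0$. For (2) the wave is a translate of $(1+e^z)^{-1}$, and $\kappa=2\int_0^1(1-u)^3du=\frac12$.

1. *Constant distance to the transition, and ramps.*

   Let $\epsilon(s)=\lambda s^n$ on $[0,t]$, with $n\ge0$ fixed. Iterating (6) gives $Y(t)=(\pi t)^{-1/2}\Phi_n(\lambda t^{n+1/2})$, where $\Phi_n$ is the entire function of Mittag-Leffler type
   $$\Phi_n(z)=\sum_{j\ge0}z^j\prod_{i=1}^j\frac{\Gamma\big(i(n+\frac12)\big)}{\Gamma\big(i(n+\frac12)+\frac12\big)} .$$
   Suppose that $|\lambda|t^n\le t^{-\beta}$ for a fixed $\beta>1/3$. Continue $\epsilon$ beyond $t$ by $\epsilon(t)(t/s)^\beta$, which does not affect $u(\cdot,t)$. Part (ii) gives, as $t\to\infty$ and uniformly in such $\lambda$,
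   $$\mu_t=2t-\tfrac12\log(\pi t)+\log\Phi_n(\lambda t^{n+1/2})+B_0+o(1).\tag{22}$$
   For $n=0$ the product telescopes and $\Phi_0(z)=\sqrt\pi\sum_jz^j/\Gamma(\frac{j+1}2)=e^{\Psi_1(z)}$, so (22) is (3). For $n=1$, (22) describes a linear ramp, whose cross-over occurs at $t\sim|\lambda|^{-2/3}$.

2. *Algebraic approach to the transition.*

   Let $\epsilon(t)=kt^{-\nu}$ for $t\ge1$, with $\nu>1/3$. Part (i) and the asymptotics of $Y$ in Appendix C prove (8).

   At $\nu=\frac12$, the coefficient $p$ increases from $-1$ to $+\infty$ as $k$ runs over $\mathbb R$. The third line of (8) reaches only $(-\frac76,-1)$. Smaller coefficients are obtained in item 3.

   The value $k=1/\sqrt\pi$ gives $p=0$. Thus, in the family (2), the choice $a(t)=1+2/\sqrt{\pi t}$ for $t\ge1$ cancels the logarithmic shift: $\mu_t-2t$ converges.

3. *Coefficients in $(-\frac32,-\frac76]$.*

   For fixed $k<0$ these would require $\nu\le\frac13$, which part (i) does not cover. They do occur as local slopes in (22). For $n=0$ and $\lambda<0$, the derivative of $\log Y$ with respect to $\log t$ passes continuously from $-\frac12$ to $-\frac32$, because $\Phi_0(z)\sim1/(2z^2)$ as $z\to-\infty$. In this range the coefficient is therefore established as a transient one only. Every coefficient above $-\frac76$ occurs as a true limit.

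## 5 The exponent 1/3 is optimal

In (2) take $a(t)=1+2\epsilon(t)$, with $\epsilon(t)=\min(1,t^{-1/3})$. Then (5) holds with $\beta=1/3$, and $\epsilon=\langle q\rangle$ exactly.

Let $S(\xi)=(1+e^\xi)^{-1}$ and $\lambda=\sqrt a$. For constant $a$, $S(\lambda(x-ct))$ is an exact wave, with
$$c=\lambda+\lambda^{-1}=2+\epsilon^2-2\epsilon^3+O(\epsilon^4).$$
For our $a(t)$, put $\xi=\lambda(t)(x-X(t))$ with $X'=c(t)+t^{-9/8}$. The residual of $S(\xi)$ in (4) is
$$|S'(\xi)|\big(\lambda t^{-9/8}+|\lambda'|\,\xi/\lambda\big),\qquad|\lambda'|=O(t^{-4/3}).$$
For large $t$ it is at least $\frac12|S'|t^{-9/8}$ when $\xi\ge-\log^2t$, and it is $o(t^{-2})$ otherwise. As in step 4 of Proposition 3, $S(\xi)+t^{-2}\zeta_1(\xi)$ is then a supersolution for large $t$, provided $z_1$ is large.

At a fixed time $u$ has a Gaussian tail, so a translate of this supersolution lies above $u$. Hence
$$\mu_t\le2t+3t^{1/3}-2\log t+C .$$
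Appendix C gives $\log Y=3t^{1/3}-\frac16\log t+O(1)$. Therefore
$$\mu_t-2t-\log Y(t)\le-\tfrac{11}6\log t+C,$$
which proves (iii). ∎

## 6 Conclusion

Near the transition between pulled and pushed fronts, the non-linearity determines the front position, up to a constant, through the single function $\epsilon(t)$ and the linear equation (6). Derrida's cross-over (3), the ramp functions (22) and the shifts (8) all come from solutions of this equation. The description breaks down at $\epsilon\sim t^{-1/3}$, where the cubic term of the pushed speed is no longer integrable.

The theorem concerns smooth reaction terms and initial conditions that vanish far to the right. It does not cover the free boundary model itself or exponential initial tails, and it does not give $B$ explicitly. It would also be interesting to know whether the third line of (8) holds for all $0<\nu\le\frac13$, since the obstruction of section 5 comes from the pushed side.

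## Appendix A

This appendix proves Lemma 1. Let $N(z,t)=(\pi t)^{-1/2}e^{-z^2/4t}$. Duhamel's formula gives
$$W_*(z,t)=N(z,t)+\int_0^tN(z,t-s)\,\epsilon(s)\,W_*(0,s)\,ds,$$
so $W_*(0,\cdot)=Y$. With $\tau=t-T$, the Feynman–Kac formula gives
$$G(z,t;z',T)=\frac{e^{-(z^2+z'^2)/4\tau}}{\sqrt{\pi\tau}}\cosh\frac{zz'}{2\tau}\ \ \mathbb E\exp\int_T^t\epsilon\,d\ell .\tag{A.1}$$
Here $\ell$ is the boundary local time of the reflected Brownian bridge with generator $\partial_z^2$. By the reflection principle, its total mass exceeds $l$ with probability at most $e^{-l^2/4\tau}$. So the expectation lies between two positive constants when $\sqrt\tau\sup|\epsilon|$ is bounded, and it tends to 1 when this quantity tends to 0. In particular $Y>0$.

We have $2tN_z+zN=0$, and $N(z,\cdot)$ is the time convolution of $-N_z(z,\cdot)$ with $N(0,\cdot)$. These two facts give
$$W_*=-\int_0^tN_z(z,t-s)Y(s)\,ds,\qquad2t\,\partial_zW_*+zW_*=2\int_0^tN_z(z,t-s)\,s\,\epsilon(s)Y(s)\,ds .$$
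Since $N_z<0$ and $Y>0$,
$$|2t\,\partial_zH_*+z|\le Z(t).\tag{A.2}$$

*Proof of (a).* Let
$$\Lambda^\pm=\cosh(\lambda z/t)\exp\Big(-\frac{\lambda^2}t\pm\lambda\int_T^t\frac{Z(s)}{s^2}ds\Big).$$
Then $\Lambda_z^\pm(0,t)=0$, and
$$(\partial_t-\partial_z^2-2\,\partial_zH_*\,\partial_z)\Lambda^\pm=\frac{\lambda\Lambda^\pm}{t^2}\Big[\pm Z-(2t\,\partial_zH_*+z)\tanh\frac{\lambda z}t\Big].$$
By (A.2), $\Lambda^+W_*$ is a supersolution and $\Lambda^-W_*$ a subsolution of (9). Comparison at $(0,t)$ gives (a).

*Proof of (b).* Take $\tau=T^{2\beta}\le T$. The measure $\pi_{t,T}$ is a mixture over $z$ of the probability densities proportional to $G(z,T+\tau;z',T)W_*(z',T)$. By (A.1) and (A.2), on $0\le z'\le T^\beta$ each of these densities is within a bounded factor of a nondecreasing function of $z'$. It therefore gives mass at most $ClT^{-\beta}$ to $[0,l]$.

*Proof of (c).* The kernel $G(z,t;z',T)W_*(z',T)/W_*(z,t)$ is the transition density of a reflected diffusion with drift $2\,\partial_zH_*$, run backwards in time. Two copies can be coupled when they first meet, so the kernel preserves monotonicity.

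Let $\rho$ be nondecreasing and of at most exponential growth, and let $R(z,t)$ be its integral against this kernel. Then $R$ is nondecreasing in $z$. For $t'>t$, $R(0,t')$ is an average of $R(\cdot,t)$, so $R(0,t')\ge R(0,t)$. By (a), $R(0,t)=\int\rho\,d\pi_{t,T}$ is bounded, so it converges.

For Lipschitz $r$, the function $e^r$ is a difference of two such $\rho$. The limit is positive by (a) and Jensen's inequality.

*Proof of (d).* The function $V=2tW_z+zW$ solves the heat equation. On the parabolic boundary of $(0,\infty)\times(T,t)$ we have $|V|\le(Z(t)+2MT^{1-\alpha})W$. The maximum principle gives the first bound.

Next, $P=H_z$ solves $P_t=P_{zz}+2PP_z$. On the backward parabolic cylinder at $(z,t)$ of radius $\min(z/2,1/\hat\eta)$ we have $|P|\le C\hat\eta$, so the drift is bounded after rescaling to unit size. Interior estimates give the derivative bounds for $H_*$, to all orders. For $H$, if the cylinder meets the time $T$, we use the estimates up to the initial time, with data controlled by the bounds on $H_*$ and by (11).

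Finally, these bounds give $\frac d{dt}H(t^\alpha,t)=O(\eta^2)$ and $H(0,t)=H(t^\alpha,t)+O(1)$. Integrating from a fixed time for $H_*$, and then from $T$ for $H$, gives the last bound. For $r=0$ the same proof works with $\gamma$ in place of $\alpha$. ∎

## Appendix B

This appendix proves Lemma 2. The operator $\mathcal L$ is self-adjoint and nonpositive in $L^2(m\,dz)$, whose norm we write $\|\cdot\|$. At a fixed time $s$, put
$$R(z)=-\int_z^\infty\frac{dz'}{m(z')}\int_{-\infty}^{z'}F_0\,m .$$
Since $\langle F_0\rangle=0$, we have $|R'|\le C\eta(s)e^{-z_+/2}$. Hence $\|R\|\le C\eta(s)$, and $\mathcal LR=F_0$. The spectral theorem gives
$$\|e^{\tau\mathcal L}F_0\|\le C\eta(s)\tau^{-1},\qquad\|\partial_ze^{\tau\mathcal L}F_0\|=\|(-\mathcal L)^{3/2}e^{\tau\mathcal L}R\|\le C\eta(s)\tau^{-3/2}.$$

On $[-z_1,\infty)$ the weight $m$ is bounded below, so $\sup|\varphi|^2\le C\|\varphi\|\,\|\varphi'\|$ there. Using the maximum principle for $\tau\le1$, we obtain
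$$|D(z,t)|\le C\int_T^t(1+t-s)^{-5/4}\eta(s)\,ds\le C\eta(t)\qquad(z\ge-z_1).$$

For $z\le-t$, the maximum principle gives $|D|\le M\int_T^t\eta\le C\eta|z|$. For $-t\le z\le-z_1$,
$$(\partial_t-\mathcal L)(\eta|z|)=2b\eta-\alpha\eta|z|/t\ge\eta,$$
so comparison gives $|D|\le C\eta|z|$ there too.

The derivative bounds follow from interior estimates for the equations satisfied by $D$ and $D_z$, with zero data at time $T$. We use unit cylinders for $z\le2$, and cylinders of radius $z/2$ for $2\le z\le2/\eta$. The latter stay within the times $[t/2,t]$. On them the exponential decay of $b$, $b'$, $F_0$ and $\partial_zF_0$ keeps the rescaled coefficients bounded and the rescaled sources $O(\eta)$. ∎

## Appendix C

This appendix gives the asymptotics of $Y$ when $\epsilon(t)=kt^{-\nu}$ for $t\ge1$. We use the classical formula for the flux of $W=-\int_0^tN_z(z,t-s)\varphi(s)\,ds$, valid where $\varphi$ is smooth:
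$$-W_z(0,t)=\frac d{dt}\int_0^t\frac{\varphi(s)\,ds}{\sqrt{\pi(t-s)}}=\frac{\varphi(t)}{\sqrt{\pi t}}+\frac1{2\sqrt\pi}\int_0^t\frac{\varphi(t)-\varphi(s)}{(t-s)^{3/2}}\,ds.\tag{C.1}$$

1. *The case $\nu>\frac12$.*

   The function $R=\sqrt{\pi t}\,Y$ solves
   $$R(t)=1+\int_0^t\epsilon(s)R(s)\sqrt{\frac t{\pi s(t-s)}}\,ds .$$
   The integral of the modulus of the kernel over $[S,t]$ is $O(S^{1/2-\nu})$, uniformly in $t$. So $R$ is bounded, and it converges by dominated convergence. By (A.1) and Jensen's inequality, $\log R$ is at least the integral of the kernel over $[0,t]$, which is bounded. The limit is therefore positive.

2. *The case $\nu=\frac12$.*

   Take $\varphi(s)=s^p$ with $p>-1$. By (C.1), the corresponding $W$ solves (9) for $t\ge1$ exactly when
   $$k=\frac{\Gamma(p+1)}{\Gamma(p+\frac12)}=\frac1{\sqrt\pi}+\frac1{2\sqrt\pi}\int_0^1\frac{1-s^p}{(1-s)^{3/2}}\,ds .$$
   The last expression increases from $-\infty$ to $+\infty$, so $p$ exists and is unique. A change of variables gives
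   $$W(z,1)=\frac{ze^{-z^2/4}}{2\sqrt\pi}\int_0^\infty s^p(1+s)^{-p-1/2}e^{-z^2s/4}ds .$$
   Hence $\partial_z\log W(z,1)+z/2$ is bounded. By (A.2), $\log(W/W_*)$ is Lipschitz at time 1. Lemma 1(c) and (10) show that $t^p/Y(t)$ has a finite positive limit.

3. *The case $0<\nu<\frac12$, $k<0$.*

   Put $p=\nu-\frac32<-1$ and $R=t^{-p}Y$. The function $Y$ is smooth for $t>1$, and (C.1) gives
   $$\big(|k|t^{-\nu}+(\pi t)^{-1/2}\big)Y(t)=\frac1{2\sqrt\pi}\int_0^t\frac{Y(s)-Y(t)}{(t-s)^{3/2}}\,ds.\tag{C.2}$$
   Suppose that $t\ge2S$ and $R(t)=\max_{[1,t]}R$. Splitting the integral at $S$ and $t/2$ gives $|k|R(t)\le C_S+CS^{p+1}R(t)$. Taking $S$ large shows that $R$ is bounded. So $\mathcal M=\int_0^\infty Y$ is finite, and the part $s<t/2$ of the integral in (C.2) equals $(\mathcal M+o(1))t^{-3/2}$.

   Take $\tau_j\to\infty$ along which $R$ tends to its upper limit, and let $t_j$ maximize $R(s)+\log s$ on $[1,\tau_j]$. Then $t_j\to\infty$, $R(t_j)\ge R(\tau_j)$, and $R(s)\le R(t_j)+\log(t_j/s)$ for $1\le s\le t_j$. At $t=t_j$, the part $s>t/2$ of the integral is thus at most $Ct^{p-1/2}=o(t^{-3/2})$. Hence $\limsup R\le\mathcal M/(2\sqrt\pi|k|)$.

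   Minimizing $R(s)-\log s$ gives the matching bound for the lower limit. So $Y\sim\mathcal M\,t^{\nu-3/2}/(2\sqrt\pi|k|)$.

4. *The case $0<\nu<\frac12$, $k>0$.*

   In $L^2(0,\infty)$, the Robin operator $\partial_z^2$ has the eigenvalue $\epsilon^2$, with normalized eigenfunction $\varphi=\sqrt{2\epsilon}\,e^{-\epsilon z}$. The rest of its spectrum is $(-\infty,0]$. Write
   $$\widetilde W=W_*\exp\Big(-\int_1^t\epsilon^2\Big)=c\,\varphi+V,\qquad V\perp\varphi,\quad c>0 .$$
   We have $\|\varphi_t\|\le C/t$, $\varphi_t\ge-\nu\varphi/2t$, and $c'=(\widetilde W,\varphi_t)=(V,\varphi_t)$. Together with the energy identity, these give
   $$|c'|\le\frac Ct\|V\|,\qquad c'\ge-\frac{\nu c}{2t},\qquad\frac d{dt}\|V\|\le-\epsilon^2\|V\|+\frac{Cc}t .$$
   So $R=\|V\|/c$ satisfies $R'\le-(\epsilon^2-\nu/2t)R+C/t$, whence $R=O(t^{2\nu-1})$. Then $c'/c$ is integrable, and $c$ has a positive limit $c_\infty$.

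   As a function of $\epsilon z$, $\widetilde W/\sqrt{2\epsilon}$ converges in $L^2$ to $c_\infty e^{-\epsilon z}$. By (A.2) its logarithmic derivative in this variable is locally bounded, so it also converges at $z=0$. Thus
   $$Y(t)\sim c_\infty\sqrt{2\epsilon(t)}\,\exp\int_1^t\epsilon(s)^2ds .$$
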